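\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}{\par\medskip\noindent}
\newcommand{\oV}{\overline{V}}
\newcommand{\oU}{\overline{U}}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\nm}[1]{[\![#1]\!]}

\begin{document}
\title{Taxis-driven collapse in haptotaxis models\\ involving anisotropic myopic diffusion}
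\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The glioma invasion model
\[
\left\{\begin{array}{l}
u_t=\nabla\nabla:(\D(x)u)-\nabla\cdot(u\D(x)\nabla w)+\lambda u-\mu u^2,\\[1mm]
w_t=-ug(w),
\end{array}\right.
\]
is studied under no-flux conditions in a ball of $\R^n$, $n\ge2$. Although the attractant is bounded and is only degraded, haptotaxis is shown to cause finite-time blow-up in every such dimension. This happens for tensors $\D$ under which myopic diffusion alone would keep the density bounded, and would even deplete it at the blow-up point.
\abs
For $g(w)=w$ the critical damping rate is identified. Whenever $K>\mu\ge 0$, there are a $C^1$ tensor vanishing at a single point and initial data with $\|w_0\|_{L^\infty}=K$ such that the solution blows up. No such collapse is possible if $K\le\mu$. Moreover, for tensors that are homogeneous of any degree $\beta\in(2-\frac n3,2)$ and sufficiently anisotropic, blow-up occurs for every $\mu\ge0$.
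\abs
Finally, for saturating sensitivities of receptor-binding type no degeneracy is needed: in three dimensions, collapse then occurs for uniformly elliptic tensors which are smooth except at one point and arbitrarily close to the identity.
\end{abstract}

\section{Introduction}
Tumor cells that invade tissue climb gradients of a substrate which does not diffuse and which they destroy. If the tissue is heterogeneous and the cells sense it only locally, their random motion is described by a myopic diffusion operator. For glioma, the tensor $\D$ in this operator is obtained from imaging data, and the same tensor governs the haptotactic flux (\cite{EHS}). This leads to the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot\big(\nabla\cdot(\D u)-u\D\nabla w\big)+\lambda u-\mu u^2,\quad & x\in\Omega,\ t>0,\\[1mm]
w_t=-ug(w), & x\in\Omega,\ t>0,\\[1mm]
\big(\nabla\cdot(\D u)-u\D\nabla w\big)\cdot x=0, & x\in\partial\Omega,\ t>0,\\[1mm]
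u(x,0)=u_0(x),\quad w(x,0)=w_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
which we pose in $\Omega=B_R(0)\subset\R^n$, with $\lambda\ge0$ and $\mu\ge0$. The prototype for $g$ is $g(w)=w$. A constant sensitivity can then be absorbed into $w$.
\abs
The basic qualitative question about \eqref{0} is which of its mechanisms can generate singular aggregates. For $n=1$, $\lambda=\mu=0$ and $\D=d(x)$ with $\frac1d\in L^1(\Omega)$, Winkler \cite{W} found that this role belongs to the environment alone. Solutions approach a multiple of $\frac1d$, and under slightly stronger hypotheses $du(\cdot,t)$ is bounded for a.e.\ $t>0$, so that taxis adds no singularity to those of the linear diffusion process. Refinements and stronger degeneracies are treated in \cite{StW} and \cite{WS}.

In higher dimensions the literature concentrates on global existence. Weak solutions for $\D=I$ go back to \cite{CPZ}. For $n\in\{2,3\}$, $g(w)=w$ and $\lambda=\mu>0$, Heihoff \cite{H} obtained global classical solutions for a class of positive definite $C^2$ tensors under the condition
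\begin{equation}\label{hei}
\mu\ge\|w_0\|_{L^\infty(\Omega)},
\end{equation}
and global weak solutions for degenerate tensors, with a single-point degeneracy as his first example. Results of this kind for a related three-component model have recently been given in \cite{MHSS}. These works do not decide whether the weak solutions remain bounded. Blow-up is well known when the non-diffusing attractant is produced by the cells (\cite{LS}). Consumption, on the other hand, is strongly regularizing: the standard chemotaxis system with a consumed diffusing signal has just been shown to possess global classical solutions for large data in all dimensions (\cite{SWY}).
\abs
{\bf Main results.}\quad
We show that the one-dimensional picture breaks down in every dimension $n\ge2$. To the best of our knowledge, these are the first results on taxis-driven blow-up in a haptotaxis system of the form \eqref{0}, in which the attractant is only degraded. We use the tensors
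\begin{equation}\label{D}
\D(x)=|x|^\beta\bigg\{\frac{x\otimes x}{|x|^2}+\kappa\Big(I-\frac{x\otimes x}{|x|^2}\Big)\bigg\},
\end{equation}
which for $\kappa>1$ describe fibers preferentially arranged around the origin, and which belong to $C^1(\bom)$ if $\beta>1$. Throughout the paper we assume that
\begin{equation}\label{m}
n\ge2,\qquad 2-n<\beta<2,\qquad \kappa>0,\qquad m:=(n-1)(\kappa-1)-\beta>0 .
\end{equation}
Since $\nabla\cdot(\D u)=|x|^m\D\nabla(|x|^{-m}u)$, the equilibrium selected by myopic diffusion is $|x|^m$. It is bounded and vanishes at the origin. For a given tissue level $K>0$ we require that
\begin{equation}\label{g}
g\in C^\infty([0,K]),\qquad g(0)=0,\qquad g>0\ \mbox{ on }(0,K].
\end{equation}
We write $s(x):=\frac{2}{2-\beta}|x|^{1-\beta/2}$ for the distance from the origin induced by $\D$.

\begin{defi}\label{collapse}
We say that \emph{collapse occurs at level $K$} if there is a bounded $F\in C^0([0,\infty))$, positive on $(0,\infty)$, such that for each sufficiently small $T>0$ one can find radial functions $u_0,w_0\in C^0(\bom)$ with the following properties.
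\begin{itemize}
\item[(i)] They are smooth and positive in $\bom\setminus\{0\}$, we have $w_0\le K$, and
$|\nabla^ju_0|+|\nabla^j(K-w_0)|\le C_j|x|^{m-j}$ for all $j\ge0$.
\item[(ii)] The problem \eqref{0} has exactly one locally bounded solution on $[0,T)$ in the sense of Definition \ref{sol}. This solution is continuous in $\bom\times[0,T)$, is classical for $x\ne0$, and has zero flux through the origin.
\item[(iii)] With some $C>0$ we have $u(x,t)\le C\,(T-t+|x|^{2-\beta})^{-1}$ in $\Omega\times(0,T)$, and
\[
\sup_{x\in\Omega}\bigg|(T-t)u(x,t)-F\Big(\frac{s(x)}{\sqrt{T-t}}\Big)\bigg|\to0\qquad\mbox{as }t\nearrow T .
\]
\end{itemize}
\end{defi}

Thus $\|u(\cdot,t)\|_{L^\infty(\Omega)}$ grows like $(T-t)^{-1}$, and the origin is the only blow-up point. The effect is due to taxis: with the same $u_0$ and with $w\equiv0$ one has $u\le Ce^{\lambda t}|x|^m$ (Lemma \ref{damp}). Our first theorem determines exactly how much damping is needed to exclude collapse.

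\begin{theo}\label{T1}
Let $n\ge2$, $R>0$, $\lambda\ge0$, $\mu\ge0$ and $K>0$, and assume \eqref{g}.
\begin{itemize}
\item[(a)] If $g(K)>\mu$, then there exists $\beta_0\in(1,2)$ such that for $\kappa=\frac{n+1}{n-1}$ and each $\beta\in(\beta_0,2)$, collapse occurs at level $K$.
\item[(b)] If $g\le\mu$ on $[0,K]$, then collapse at level $K$ occurs for no tensor satisfying \eqref{D} and \eqref{m}.
\end{itemize}
\end{theo}

For $g(w)=w$ the dividing line is precisely \eqref{hei}. In particular, without damping an arbitrarily small tissue density can enforce blow-up. The second theorem fixes the tensor instead.

\begin{theo}\label{T2}
Assume \eqref{m} and $\beta>2-\frac n3$. Let $g\in C^\infty([0,\infty))$ satisfy $g(0)=0$ and $0<\inf g'\le\sup g'<\infty$. Then for all $R>0$, $\lambda\ge0$ and $\mu\ge0$, collapse occurs at every sufficiently large level $K$.
\end{theo}

A planar example is $\beta=\frac32$, $\kappa=5$, for which $\D\in C^1(\bom)$ and the initial data belong to $C^2(\bom)$. The exponent $2-\frac n3$ is optimal for the existence of the self-similar profiles behind the theorem (Lemma \ref{non}). We do not claim that all solutions are bounded below it.
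\abs
Models based on receptor binding involve a saturating sensitivity. The tissue density $v$ then satisfies $v_t=-uv$, and the haptotactic flux is $\chi\psi(v)u\D\nabla v$, for instance with $\psi(v)=(1+v)^{-2}$ (\cite{ZSU}). As noted in \cite{W}, this takes the form \eqref{0} if one sets
\begin{equation}\label{sat}
w=\chi\int_0^v\psi(\xi)\,d\xi,\qquad g(w)=\chi v\psi(v).
\end{equation}
In this case no condition beyond \eqref{m} is needed.

\begin{theo}\label{T3}
Assume \eqref{m}. Let $\psi\in C^\infty([0,\infty))$ be positive and such that for some $b>0$, $v^{1+b}\psi(v)$ has a finite positive limit as $v\to\infty$. Then there exist $\chi_0>0$ and $\mu_0>0$ such that for all $\chi\ge\chi_0$, $\mu\in[0,\mu_0]$, $\lambda\ge0$ and $R>0$, and with $g$ as in \eqref{sat}, collapse occurs at some level $K<\chi\int_0^\infty\psi$.
\end{theo}

For $n=3$ this covers $\beta=0$ and $\kappa=1+\eps$ with any $\eps>0$, and hence uniformly elliptic tensors with $\|\D-I\|_{L^\infty(\Omega)}=\eps$.

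The tensors \eqref{D} are not smooth at the origin. However, the emergence of large densities does not depend on what happens in the immediate vicinity of that point.

\begin{cor}\label{C}
Suppose that collapse occurs, and let $T$, $u_0$ and $w_0$ be as constructed in the proof of any of the above theorems. Then for each $M>0$ there exists $\rho>0$ such that \eqref{0} has no solution in $\{\rho<|x|<R\}\times[0,T)$ with $u\le M$, whatever condition is imposed at $|x|=\rho$.
\end{cor}

Hence, if $\D$ and the data are modified inside $B_\rho(0)$ so as to become smooth, with $\D$ positive definite, then every classical solution on $[0,T)$ still exceeds the value $M$.
\abs
{\bf Main ideas.}\quad
A density of size $(T-t)^{-1}$ is not integrable in time, and so would normally erase the attractant at the blow-up point. The condition $m>0$ removes this obstacle. Myopic diffusion keeps cells away from the origin and thereby preserves a core of intact tissue, onto which a shell of cells can converge. In the variable $s$, radial solutions live in the effective dimension $\nu=\frac{2n}{2-\beta}$, and this focusing can outweigh diffusion.

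In Section \ref{sect3} a shooting argument reduces the existence of a decaying backward self-similar profile to that of one trajectory along which the density reaches zero. Section \ref{sect4} provides such trajectories by two mechanisms. For large $\nu$, the equation near the shell reduces to a scalar one with the quadratic source $(g(K)-\mu)F^2$. For large $K$ or $\chi$, the shell has a steep front, behind which the trajectory follows a slow manifold; for linear $g$ it falls off the fold of this manifold when $\nu>6$.

Sections \ref{sect5} and \ref{sect6} turn a profile, which has infinite mass, into a solution of \eqref{0}. Here we follow the known principle that a self-similar solution can be localized once its linearization has only finitely many unstable modes, without any knowledge of these modes (see e.g.\ \cite{MRRS}, \cite{Kim}). We also use the substitution $ue^{-w}$, which is customary for haptotaxis systems (\cite{FT}).

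\section{Preliminaries}
\subsection{A solution concept and a uniqueness property}
For $\rho\in[0,R)$ let $\Omega_\rho:=\{\rho<|x|<R\}$. We write $|\xi|_\D^2:=\xi\cdot\D\xi$ and note that
\begin{equation}\label{div}
\nabla\cdot\D=-m|x|^{\beta-2}x,\qquad \nabla\cdot(\nabla\cdot\D)=-m(n+\beta-2)|x|^{\beta-2}<0\qquad\mbox{for }x\ne0 .
\end{equation}
The following concept requires neither symmetry nor any condition at $|x|=\rho$.

\begin{defi}\label{sol}
A pair of measurable functions $u\ge0$ and $0\le w\le K$ is a \emph{solution of \eqref{0} in $\Omega_\rho\times[0,T)$} if for all $T'<T$ and $\rho'\in(\rho,R)$ we have $u\in L^\infty(\Omega_\rho\times(0,T'))$ and $u,w\in L^2((0,T');W^{1,2}(\Omega_{\rho'}))$, if $w=w_0-\int_0^tug(w)$ a.e., and if
\[
-\int_0^T\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)=\int_0^T\!\!\io\Big\{-\big(\D\nabla u+u\nabla\cdot\D-u\D\nabla w\big)\cdot\nabla\varphi+(\lambda u-\mu u^2)\varphi\Big\}
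\]
for all $\varphi\in C_0^\infty(\{\rho<|x|\le R\}\times[0,T))$. If $\rho=0$, we speak of a \emph{locally bounded solution on $[0,T)$}.
\end{defi}

For $\rho\in(0,\frac R4)$ we fix a smooth cutoff $\eta=\eta_\rho$ with values in $[0,1]$ such that $\eta=0$ in $B_{2\rho}(0)$, $\eta=1$ outside $B_{3\rho}(0)$ and $|\nabla\eta|\le\frac2\rho$.

\begin{lem}\label{uni}
Let $(u,w)$ be a locally bounded solution on $[0,T)$, let $T'<T$, and suppose that $|\nabla w_0|_\D+|\nabla u|_\D\le c\,\varpi$ in $\Omega\times(0,T')$, where $\varpi^2:=|x|^{\beta-2+\delta}$ and $c,\delta>0$. Then for each $M>0$ there is $C>0$ such that for all $\rho\in(0,\frac R4)$, any solution $(\widetilde u,\widetilde w)$ in $\Omega_\rho\times[0,T)$ with the same initial data and with $\widetilde u\le M$ for $t<T'$ satisfies
\[
\int_{\Omega_{3\rho}}(\widetilde u-u)^2(\cdot,t)\le C\rho^{n+\beta-2}\qquad\mbox{for a.e. }t\in(0,T').
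\]
\end{lem}
\begin{proof}
All constants below are independent of $\rho$. Let $\widehat u:=\widetilde u-u$. We have $w=\Phi(w_0,\int_0^tu)$, where $\Phi$ is the flow of $\dot w=-g(w)$, and likewise for $\widetilde w$. Therefore $|\nabla w|_\D\le c_1\varpi$, and $J:=\widetilde u\nabla(\widetilde w-w)+\widehat u\nabla w$ satisfies
\begin{equation}\label{J}
|J|_\D\le c_2\varpi|\widehat u|+c_2\int_0^t\big(|\nabla\widehat u|_\D+\varpi|\widehat u|\big).
\end{equation}
Testing the difference of the equations by $\eta^2\widehat u$ gives
\[
\frac12\frac d{dt}\io\eta^2\widehat u^2\le-\io\nabla(\eta^2\widehat u)\cdot\big(\D\nabla\widehat u+\widehat u\,\nabla\cdot\D-\D J\big)+\lambda\io\eta^2\widehat u^2 .
\]
By \eqref{div}, the contribution of $\widehat u\,\nabla\cdot\D$ equals
\[
-\frac{m(n+\beta-2)}2\io\eta^2|x|^{\beta-2}\widehat u^2+\frac m2R^{\beta-1}\int_{\partial\Omega}\widehat u^2-\io\eta\,\widehat u^2\,\nabla\eta\cdot(\nabla\cdot\D).
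\]
The last integral and $\io\widehat u^2|\nabla\eta|_\D^2$ are $O(\rho^{n+\beta-2})$. Put $h(t):=\io\eta^2(|\nabla\widehat u|_\D^2+|x|^{\beta-2}\widehat u^2)$. We use Young's inequality, a trace inequality on $\Omega_{3R/4}$, \eqref{J}, and the fact that $\varpi^2\le\eps|x|^{\beta-2}+C(\eps)$ for each $\eps>0$, to obtain
\[
\frac d{dt}\io\eta^2\widehat u^2+c_3h(t)\le c_4\bigg\{\io\eta^2\widehat u^2+\int_0^th+\rho^{n+\beta-2}\bigg\}.
\]
Gronwall's lemma, applied to $\io\eta^2\widehat u^2+c_3\int_0^th$, yields the claim.
\end{proof}

\subsection{Boundedness under strong damping}
If damping dominates degradation, then the equilibrium $|x|^m$ controls the solution.

\begin{lem}\label{damp}
Let $(u,w)$ be a locally bounded solution on $[0,T)$ which is classical for $x\neq0$. If $g(w)\le\mu$ in $\Omega\times(0,T)$ and $u_0\le M|x|^m$ with $M>0$, then $u\le Me^{K+\lambda t}|x|^m$ in $\Omega\times(0,T)$.
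\end{lem}
\begin{proof}
Let $\varrho:=|x|^me^{w+\lambda t}$ and $z:=u/\varrho$. Then $u_t=\nabla\cdot(\varrho\D\nabla z)+\lambda u-\mu u^2$ and $\varrho_t=(\lambda-ug(w))\varrho$. Fix $p\in(0,1)$ with $pm<n+\beta-2$, and let $\Phi(z):=\int_0^z(\xi^p-M^p)_+d\xi$. Then
\begin{align*}
\frac d{dt}\io\eta^2\varrho\Phi(z)&=-\io\varrho\,\nabla(\eta^2\Phi'(z))\cdot\D\nabla z\\
&\quad+\io\eta^2\varrho\Big\{(g(w)-\mu)uz\Phi'(z)+(\lambda-ug(w))\Phi(z)\Big\}\\
&\le\frac1p\io uz^p|\nabla\eta|_\D^2+\lambda\io\eta^2\varrho\Phi(z),
\end{align*}
because $\Phi'^2\le\frac1pz^{1+p}\Phi''$. Locally uniformly in $t<T$, the first integral on the right is $O(\rho^{n+\beta-2-pm})$. Since $\Phi(z(\cdot,0))=0$, letting $\rho\searrow0$ shows that $z\le M$.
\end{proof}

\subsection{Radial solutions}
We introduce
\begin{equation}\label{par}
\nu:=\frac{2n}{2-\beta}>2,\qquad\theta:=\frac{2m}{2-\beta}>0,\qquad N:=\nu+\theta,\qquad\alpha:=1+\frac\theta2,
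\end{equation}
as well as $\ell:=\frac2{2-\beta}R^{1-\beta/2}$ and $\Delta_N:=\partial_s^2+\frac{N-1}s\partial_s$. For radial functions, the first equation in \eqref{0} reads
\begin{equation}\label{rad}
u_t=s^{1-\nu}\Big(s^{\nu-1}\Big(u_s-\frac\theta su-uw_s\Big)\Big)_s+\lambda u-\mu u^2,\qquad 0<s<\ell .
\end{equation}
Let $\Lambda:[0,\infty)\to(0,K]$ solve $\Lambda'=-e^\Lambda g(\Lambda)$ with $\Lambda(0)=K$. We extend it to a smooth function on $\R$ which is bounded together with each of its derivatives, and put $H:=-\Lambda'-\mu e^\Lambda$. A direct computation shows that if $(z,p)$ solves
\begin{equation}\label{zp}
z_t=\Delta_Nz+\Lambda'(p)p_sz_s+H(p)s^\theta z^2+\lambda z,\qquad p_t=s^\theta z,\qquad z_s(\ell,t)=0,
\end{equation}
and if $p\ge0$, then
\begin{equation}\label{uw}
w:=\Lambda(p),\qquad u:=s^\theta e^wz
\end{equation}
satisfy the first three lines of \eqref{0} for $x\ne0$. Moreover, $u_s-\frac\theta su-uw_s=s^\theta e^wz_s$.

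\section{Self-similar profiles}\label{sect3}
\subsection{An initial value problem}
We insert $u=(T-t)^{-1}F(y)$ and $w=W(y)$, where $y=s/\sqrt{T-t}$, into \eqref{rad} with $\lambda=0$ and into $w_t=-ug(w)$. After one integration we arrive at
\begin{equation}\label{ode}
\left\{\begin{array}{l}
yF'=\big(\theta-2Fg(W)\big)F+\frac{y^2}2(F-Q),\\[1mm]
yQ'=(\nu-2-2\mu F)F-\nu Q,\\[1mm]
yW'=-2Fg(W).
\end{array}\right.
\end{equation}
With a parameter $a>0$, we prescribe
\begin{equation}\label{ic}
y^{-\theta}F\to a,\qquad y^\nu Q\to0,\qquad W\to K\qquad\mbox{as }y\searrow0 .
\end{equation}
In this subsection, $K\in\R$ and the locally Lipschitz function $g:\R\to\R$ are arbitrary. A function as in \eqref{g} is understood to be extended by constants outside $[0,K]$.

We have $Q=y^{-\nu}\int_0^y\xi^{\nu-1}(\nu-2-2\mu F)F\,d\xi$, so that for $f:=y^{-\theta}F$ the problem is equivalent to the Volterra system
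\[
f=a+\int_0^y\Big\{\frac\xi2(f-\xi^{-\theta}Q)-2\xi^{\theta-1}f^2g(W)\Big\}d\xi,\qquad W=K-2\int_0^y\xi^{\theta-1}fg(W)\,d\xi .
\]
Since $\theta>0$, the contraction principle gives a unique maximal solution. By Gronwall's lemma, $(f,y^{-\theta}Q,W)$ depends continuously on $(a,\mu,g)$, uniformly on each compact interval of existence $[0,y_1]$. Here $g$ may vary in the topology of locally uniform convergence.

Let $(0,Y(a))$ be the largest interval on which the solution exists and $F>0$. On it we put
\[
Z:=Fe^{-W},\qquad \oV:=y^{-\theta}Z,\qquad k:=\frac QF .
\]
Then
\begin{equation}\label{Vk}
\frac{\oV'}{\oV}=\frac y2(1-k),\qquad yk'=\nu-2-2\mu F-\Big(\nu+\frac{yF'}F\Big)k,\qquad k(0+)=\frac{\nu-2}{\nu+\theta}\in(0,1).
\end{equation}
The central object of our analysis is the set
\[
A:=\big\{a>0\ \big|\ F\mbox{ has a positive zero}\big\}.
\]
Every such zero is simple. Indeed, if $F$ and $F'$ vanished at the same point, then so would $Q$, and uniqueness would give $F\equiv0$. Consequently,
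\begin{equation}\label{open}
\mbox{the property }a\in A\mbox{ is stable under small changes of }(a,\mu,g).
\end{equation}
For small $a$, the solution follows a linear problem on a long interval.

\begin{lem}\label{small}
Let $\eps>0$. For each sufficiently large $y_0$ there is $a_0>0$ such that whenever $a<a_0$, we have $Y(a)>y_0$ and $|k(y_0)|+F(y_0)+|W(y_0)-K|<\eps$.
\end{lem}
\begin{proof}
The triple $(F/a,Q/a,W)$ solves the problem with parameters $(1,a\mu,ag)$. As $a\searrow0$ it therefore converges to the global solution of the linear problem with parameters $(1,0,0)$. For the latter we have $W\equiv K$ and
\[
yk'=\nu-2-(\nu+\theta)k-\frac{y^2}2k(1-k).
\]
Thus $k$ can reach neither $0$ nor $\overline k:=\frac12(1+k(0+))<1$, and in particular $F$ stays positive. Moreover, $yk'\le\nu-\frac{1-\overline k}2y^2k$, so that $k\to0$ as $y\to\infty$.
\end{proof}

\subsection{A shooting argument}
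From now on we assume \eqref{g} unless otherwise stated. Then $W$ is decreasing and $0<W\le K$ on $(0,Y(a))$.

\begin{lem}\label{shoot}
If $A\ne\emptyset$, then there exist $a>0$ and $C>0$ such that $Y(a)=\infty$ and
\begin{equation}\label{prof}
\frac1C\le(1+y)^{\theta+2}\,\oV(y)\le C,\qquad|\oV'(y)|\le Cy(1+y)^{-\theta-4}\qquad\mbox{for all }y>0 .
\end{equation}
\end{lem}
\begin{proof}
The function $q:=Q/Z=ke^W$ satisfies
\begin{equation}\label{q}
yq'=(\nu-2-2\mu F)e^W-(\nu+\theta)q+\frac{y^2}2e^{-W}q\,(q-e^W).
\end{equation}
Let $B$ be the set of all $a>0$ such that at some $y\in(0,Y(a))$,
\[
q<\frac12\qquad\mbox{and}\qquad\frac{y^2}8+2\mu Z>\nu e^K .
\]
These two inequalities persist for larger $y$. Indeed, $Z$ increases while $q\le\frac12$ by \eqref{Vk}, and at $q=\frac12$ we have $yq'\le\nu e^K-2\mu Z-\frac{y^2}8$. Hence $A\cap B=\emptyset$. Both sets are open, and $B$ contains all small $a$ by Lemma \ref{small}. Since $(0,\infty)$ is connected, we can fix $a\notin A\cup B$.

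Suppose that $Y(a)<\infty$. As $a\notin A$, $Z$ must then be unbounded. If $\mu=0$, this is impossible, because near $Y(a)$ the pair $(Z,Q)$ solves a linear system with bounded coefficients. If $\mu>0$, then $(y^\nu Q)'$ is bounded from above, so that $Q$ has a limit in $[-\infty,\infty)$ at $Y(a)$. A finite limit would make $Z$ bounded, since $yZ'=\theta Z+\frac{y^2}2(Z-Qe^{-W})$. Hence $Q\to-\infty$ and $Z\to\infty$, which gives $a\in B$. We conclude that $Y(a)=\infty$.

Since $a\notin B$, we have $q\ge\frac12$ for large $y$. If $\mu>0$, then $Q$ is bounded from above, and hence so is $F$. In any case $\mu F$ is bounded, and \eqref{q} shows that
\[
\Big|\frac{yq'}q-\frac{y^2}2e^{-W}(q-e^W)\Big|\le c_1\qquad\mbox{for large }y .
\]
Let $c_2:=4c_1e^K$ and $W_\infty:=\lim_{y\to\infty}W(y)$. We claim that for large $y$,
\begin{equation}\label{qq}
e^{W_\infty}-c_2y^{-2}\le q(y)\le e^{W(y)}+c_2y^{-2}.
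\end{equation}
Wherever the upper bound fails, we have $yq'\ge\frac{y^2}4e^{-K}q(q-e^W)>0$. Since that bound is decreasing, it would continue to fail, and $q$ would blow up at a finite point. Wherever the lower bound fails, we have $yq'\le-c_1q$. Since that bound is increasing, it would continue to fail, and $q$ would tend to zero. This proves \eqref{qq}, and so
\begin{equation}\label{k1}
|k-1|\le c_3\big(y^{-2}+W-W_\infty\big)\qquad\mbox{for large }y .
\end{equation}
In particular $k\to1$. From
\[
\frac{yQ'}Q=\frac{\nu-2-2\mu F}k-\nu
\]
we first obtain $\limsup yQ'/Q\le-2$, and thus $F=O(y^{-1})$. By \eqref{ode} and \eqref{k1}, also $W-W_\infty$ and $k-1$ are $O(y^{-1})$. Therefore $yQ'/Q=-2+O(y^{-1})$, so that $y^2Q$ and $y^2F$ have a finite positive limit. This in turn yields $W-W_\infty=O(y^{-2})$ and $k-1=O(y^{-2})$. Now \eqref{prof} follows from \eqref{Vk}.
\end{proof}

\subsection{Absence of profiles for $\nu\le6$}
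The condition $\beta>2-\frac n3$ is equivalent to $\nu>6$. For nondecreasing $g$ it cannot be dropped from our construction.

\begin{lem}\label{non}
If $g'\ge0$ on $[0,K]$ and $\nu\le6$, then for each $a>0$ the function $\oV$ is increasing on $(0,Y(a))$. In particular, \eqref{ode}--\eqref{ic} has no global solution with bounded $F$.
\end{lem}
\begin{proof}
Let $E:=2Fg(W)$ and $h:=yF'/F=\theta-E+\frac{y^2}2(1-k)$. Then $yE'\le hE$. Near $y=0$ we have $h>-2$ and $k<1$. Consider a first point at which one of these inequalities fails. If $h>-2$ and $k=1$ there, then $yk'\le-2-h<0$, which is impossible. Otherwise $h=-2$ and $k\le1$. Then $yk'\le(\nu-2)(1-k)$, and hence
\[
yh'\ge2E+\frac{4-\nu}2y^2(1-k)=2(\theta+2)+\frac{6-\nu}2y^2(1-k)>0,
\]
which is impossible as well. Thus $k<1$ throughout, and \eqref{Vk} gives the claim.
\end{proof}

\section{Two mechanisms enforcing zeros}\label{sect4}
\subsection{Large effective dimensions}
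The limit $\nu\to\infty$ will lead to the following scalar equation.

\begin{lem}\label{fuj}
Let $\alpha>1$. There is $c_0>0$ such that for $c\in(0,c_0]$, the solution of
\begin{equation}\label{h}
h''-\xi h'-\alpha h+ch^2=0,\qquad h(0)=1,\qquad h'(0)\in[0,\sqrt{\alpha+1}],
\end{equation}
has a simple positive zero.
\end{lem}
\begin{proof}
The energy $E:=\frac12h'^2-\frac\alpha2h^2+\frac c3h^3$ satisfies $E'=\xi h'^2$. If $c=0$, then $h\ge1$ and $h'\ge\alpha\xi$, so that $E(2)\ge4\alpha^2-\frac\alpha2>0$. By continuous dependence and compactness we can choose $c_0$ such that for $c\le c_0$ we still have $h>0$ on $[0,2]$ and $E(2)>0$.

Zeros are simple by uniqueness, so let us assume that there is none. Then $E'\le2\xi(E+C)$, and $h$ is global. At any critical point in $[2,\infty)$, positivity of $E$ gives $ch>\frac32\alpha$ and hence $h''<0$. Thus $h'$ eventually has a strict sign, and $h$ has a limit $h_\infty\in[0,\infty]$. If this is finite, then $h'\to0$ along a sequence, and $E\ge E(2)>0$ shows that $ch_\infty>\frac32\alpha$. In either case,
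\[
h''-\xi h'\le-\frac c3h^2\qquad\mbox{for large }\xi .
\]
If $h'<0$ eventually, this contradicts the positivity of $h$. If $h'>0$ eventually, then for large $\xi$,
\[
e^{-\xi^2/2}h'(\xi)\ge\frac c3h^2(\xi)\int_\xi^\infty e^{-\zeta^2/2}d\zeta\ge\frac c{6\xi}h^2(\xi)e^{-\xi^2/2}.
\]
Hence $(1/h)'\le-\frac c{6\xi}$, which again contradicts $h>0$.
\end{proof}

\begin{lem}\label{large}
Let $\theta>0$ and $g(K)>\mu\ge0$. Then $A\ne\emptyset$ for all sufficiently large $\nu$.
\end{lem}
\begin{proof}
From \eqref{ode} we obtain
\begin{equation}\label{V2}
\oV''+\Big(\frac{N-1-2Fg(W)}y-\frac y2\Big)\oV'-\alpha\oV+\big(g(W)-\mu\big)F\,\oV=0 .
\end{equation}
Let $y_0:=\sqrt{2(N-2)}$ and $c_1:=e^K\max_{[0,K]}g$. We fix $\delta>0$, independent of $\nu$, such that $c_1\delta\le\min\{\frac12,c_0\}$ and $g>\mu$ on $[K-\frac{2c_1\delta}\theta,K]$.

As long as $y\le y_0$ and $0<Z\le\delta$, the coefficient of $\oV'$ in \eqref{V2} is nonnegative, and $|(g(W)-\mu)F|\le\frac12$. The function $\oV'/\oV$ is small and positive near $y=0$ by \eqref{Vk}. Its Riccati equation therefore shows that
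\begin{equation}\label{ric}
0<\frac{\oV'}{\oV}<\sqrt{\alpha+1}
\end{equation}
on this interval, so that $\oV$ and $Z$ increase there.

The set of all $a$ with $Y(a)>y_0$ and $Z<\delta$ on $(0,y_0]$ is open, and it contains all small $a$ by the proof of Lemma \ref{small}. It is bounded, because $Z(y_0)\ge ae^{-K}y_0^\theta$ for its elements. Let $a$ be its supremum. Then $Z(y_0)=\delta$, and \eqref{ric} holds on $(0,y_0]$. In particular, $Z(y)\le\delta(y/y_0)^\theta$ for $y\le y_0$, so that $W(y_0)\ge K-\frac{2c_1\delta}\theta$.

Now assume that $a\notin A$ along a sequence $\nu\to\infty$. Put $h(\xi):=\oV(y_0+\xi)/\oV(y_0)$, so that $F=\delta(y/y_0)^\theta e^Wh$. Along a subsequence, $h'(0)$ converges and $W(y_0)\to W_\star$. Locally uniformly in $\xi=y-y_0$, we have
\[
\frac{N-1}y-\frac y2\to-\xi,\qquad\Big(\frac y{y_0}\Big)^\theta\to1,\qquad\frac1y\to0 .
\]
Hence the system for $(h,W)$ formed by \eqref{V2} and $W'=-2Fg(W)/y$ converges to $W'=0$ and \eqref{h}, with $c=\delta e^{W_\star}(g(W_\star)-\mu)\in(0,c_0]$. By Lemma \ref{fuj} and continuous dependence, $h$ changes sign for large $\nu$. This is a contradiction.
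\end{proof}

\subsection{Steep fronts}
For large $K$ or large $\chi$, the function $g$ will be approximated by an affine one. We first treat this limit case, which does not satisfy \eqref{g}.

\begin{lem}\label{fold}
Suppose that either $b=0$ and $\nu>6$, or $b>0$ and $\nu>2$. Then there is $G_0>0$ such that for $K=0$, $\mu=0$ and $g(W)=G_0+b\max\{-W,0\}$ we have $A\ne\emptyset$.
\end{lem}
\begin{proof}
Let $\Gamma:=\nu-2$ if $b=0$, and $\Gamma:=\nu+2$ if $b>0$. In both cases $\Gamma>\frac{\nu+2}2$. We can thus fix $S_0\in(0,\frac18)$ with $P_3:=\frac{\Gamma S_0}{\nu+2}>\frac1{16}$. The function $S-4S^2$ attains its maximum $\frac1{16}$ at $S=\frac18$. Hence for some small $\eps\in(0,\frac12)$, and with $\varphi(S):=S-4(1-\eps)S^2$, we can choose $P_0,P_1,P_2$ such that
\[
0<\varphi(S_0)<P_0<P_1<\tfrac1{16}<\max\varphi<P_2<P_3 .
\]
We also fix $G_0>0$ with $b\le\eps G_0$, and $L>1$ with $P_3(1-L^{-\nu-2})\ge P_2$.

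Let $y_0$ be large in terms of these constants. By Lemma \ref{small} we can pick $a$ such that the functions
\[
G:=g(W),\qquad S:=\frac{FG}{y^2},\qquad P:=\frac{QG}{y^2}
\]
satisfy $G(y_0)\le2G_0$ and $S(y_0)<\frac18$, and such that $k(y_0)<\frac14$. Assume that $a\notin A$. Then $F$ and $Q$ are positive and the solution is global, because $yF'\le(\theta+\frac{y^2}2)F$ and $g$ grows at most linearly. From \eqref{ode} we compute
\begin{gather}
yG'=2bFG=2by^2S,\qquad yP'=(\nu-2+2bQ)S-(\nu+2)P,\label{GP}\\
yS'=(\theta-2)S+\frac{y^2}2\Big(S-4S^2+\frac{4b}GS^2-P\Big).\notag
\end{gather}
In particular, $y^\nu Q$ and $y^{\nu+2}P$ are increasing, and
\begin{equation}\label{S}
-2S+\frac{y^2}2(S-4S^2-P)\le yS'\le\theta S+\frac{y^2}2\big(\varphi(S)-P\big).
\end{equation}
As $\varphi(1)<-1$, we have $S<1$ on $[y_0,\infty)$. Moreover, on this interval
\begin{equation}\label{star}
S'>0\qquad\mbox{wherever }S=\tfrac18\mbox{ and }P\le P_1 .
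\end{equation}

\emph{Step 1: Formation of the front.} By \eqref{Vk},
\[
yk'=\nu-2-k\Big\{\nu+\theta+\frac{y^2}2(1-k-4S)\Big\}.
\]
Hence, as long as $y\ge y_0$ and $S\le\frac18$, the inequality $k<\frac14$ persists. Since $P=kS$, \eqref{S} then gives $yS'\ge\frac{y^2}{16}S$. So $S$ reaches the value $\frac18$ at a first point $y_1>y_0$. On $[y_0,y_1]$ we have $G'\le32bS'$, whence $G(y_1)\le2G_0+4b$.

\emph{Step 2: There is $y_2\ge y_1$ such that}
\begin{equation}\label{st2}
S(y_2)\ge\tfrac18\qquad\mbox{and}\qquad yP'\ge\Gamma S-(\nu+2)P\quad\mbox{on }[y_2,2Ly_2].
\end{equation}
If $b=0$, we take $y_2=y_1$. If $b>0$, it suffices to find $y_2$ with $S(y_2)\ge\frac18$ and $Q(y_2)\ge Q_\star:=\frac2b(2L)^\nu$, for then $Q\ge\frac2b$ on $[y_2,2Ly_2]$. We may assume that $Q(y_1)<Q_\star$. Let $y_2\le2y_1$ be maximal such that $Q\le Q_\star$ on $[y_1,y_2]$. The identity
\[
(y^\nu Q)'=\frac{\nu-2}{2b}\,y^\nu(\ln G)'
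\]
shows that $G\le c_1$ on $[y_1,y_2]$, with $c_1$ independent of $y_0$. Thus $P\le c_1Q_\star y_0^{-2}\le P_1$ there, and so $S\ge\frac18$ on $[y_1,y_2]$ by \eqref{star}. Now \eqref{GP} yields $c_1\ge\frac b8(y_2^2-y_1^2)$. As $y_0$ is large, this implies $y_2<2y_1$, and hence $Q(y_2)=Q_\star$.

\emph{Step 3: Passage through the fold.} Suppose that $S>S_0$ on all of $[y_2,2Ly_2]$. Then $yP'\ge(\nu+2)(P_3-P)$ by \eqref{st2}, so that $P\ge P_2$ on $[Ly_2,2Ly_2]$. There \eqref{S} gives $yS'\le\theta-\frac{y^2}2(P_2-\max\varphi)$. For large $y_0$ this is incompatible with $0<S<1$.

Hence $S$ reaches $S_0$ at a first point $y_3\in(y_2,2Ly_2]$. At the last point of $[y_2,y_3]$ where $S=\frac18$ we have $P>P_1$, by \eqref{star}. On $[y_2,y_3]$ we have $P'>0$ whenever $P<P_3$. Therefore $P(y_3)\ge P_1$, and consequently $P\ge P_0$ on $[y_3,L_1y_3]$, where $L_1:=(P_1/P_0)^{1/(\nu+2)}>1$. Since $\varphi$ increases on $[0,S_0]$, on this interval
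\[
yS'\le\theta-\frac{y^2}2\big(P_0-\varphi(S_0)\big)<0\qquad\mbox{whenever }S\le S_0 .
\]
So $S$ stays below $S_0$, and for large $y_0$ it becomes negative before $L_1y_3$. This contradiction shows that $a\in A$.
\end{proof}

\section{The linearized problem}\label{sect5}
In this section and in Section \ref{sect6.1}, we fix a profile as in Lemma \ref{shoot}. Given $T\in(0,1)$, we introduce
\begin{equation}\label{sim}
\tau:=T-t=Te^{-\sigma},\qquad y:=\frac s{\sqrt\tau},\qquad z(s,t)=\tau^{-\alpha}V(y,\sigma),\qquad p(s,t)=U(y,\sigma).
\end{equation}
With $\cL:=\Delta_N-\frac y2\partial_y-\alpha$, the differential equations in \eqref{zp} become
\begin{equation}\label{VU}
V_\sigma=\cL V+\cN(V,U)+\lambda\tau V,\qquad U_\sigma=-\frac y2U_y+y^\theta V,
\end{equation}
where $\cN(V,U):=\Lambda'(U)U_yV_y+H(U)y^\theta V^2$. Let $\oU(y):=2\int_0^y\xi^{\theta-1}\oV(\xi)\,d\xi$. Then $W=\Lambda(\oU)$, since both functions solve the same initial value problem. By \eqref{V2}, $\ophi:=(\oV,\oU)$ is a steady state of \eqref{VU} with $\lambda=0$.
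\abs
We fix $\vartheta\in(0,\min\{1,\theta\})$ and let $\omega(y):=\max\{1,y^{\vartheta-1}\}$. For a pair $\phi=(V,U)$ we put
\[
\br(\phi)=(r_1,r_2,r_3):=\Big(\frac{U_y}\omega,\ (1+y)^\theta\omega V_y,\ (1+y)^\theta V\Big).
\]
Then by the definition of $\cN$ and by \eqref{prof},
\begin{equation}\label{N}
(1+y)^\theta\cN(\phi)=\Lambda'(U)r_1r_2+\Big(\frac y{1+y}\Big)^\theta H(U)r_3^2,\qquad|\br(\ophi)|\le C(1+y)^{-2}.
\end{equation}
We use the following Banach spaces of continuous functions on $[0,\infty)$:
\begin{itemize}
\item $X_0$ consists of all $V$ such that $r_3\to0$ at $\infty$, with norm $\sup|r_3|$;
\item $X_1$ consists of all $V\in X_0\cap C^1((0,\infty))$ such that $r_2\to0$ at $0$ and $\infty$, with norm $\sup(|r_2|+|r_3|)$;
\item $X_2$ consists of all $U\in C^1((0,\infty))$ such that $U(0)=0$ and $r_1\to0$ at $0$ and $\infty$, with norm $\sup|r_1|$.
\end{itemize}
Let $E:=X_0\times X_2$ and $X:=X_1\times X_2$. We identify $f\in X_0$ with $(f,0)\in E$. Let $\cC$ be the space of smooth, compactly supported pairs such that near $y=0$, $V$ is constant and $U$ vanishes. It is dense in $E$ and in $X$.

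Since $|U|\le C(1+y)\sup|r_1|$ when $U(0)=0$, \eqref{N} shows that the linearization $\cB$ of $\cN$ at $\ophi$ maps $X$ into $X_0$ and gains decay:
\begin{equation}\label{B}
|\cB\phi(y)|\le C(1+y)^{-\theta-2}\sup_{(0,y]}|\br(\phi)| .
\end{equation}
This gain makes the number of unstable modes finite, so that they can be removed by a choice of initial data.

\begin{lem}\label{lin}
There exist $\gamma\in(0,\frac12)$, a finite-dimensional subspace $\cC_0\subset\cC$ and $C>0$ with the following property. Let $\cF$ be the space of all $f\in C^0([0,\infty);X_0)$ with $\|f\|:=\sup_\sigma e^{\gamma\sigma}\|f(\sigma)\|_{X_0}<\infty$. Then there is a linear map $\cF\ni f\mapsto\phi^f=(V^f,U^f)\in C^0([0,\infty);X)$ such that $\phi^f(0)\in\cC_0$,
\begin{equation}\label{lineq}
V^f_\sigma=\cL V^f+\cB\phi^f+f,\qquad U^f_\sigma=-\frac y2U^f_y+y^\theta V^f
\end{equation}
in the sense of distributions on $(0,\infty)^2$, and
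\begin{equation}\label{linest}
e^{\gamma\sigma}|\br(\phi^f)|+|U^f|\le C\|f\|\qquad\mbox{for all }y>0\mbox{ and }\sigma\ge0 .
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: The free evolution.} The operators $\cL$ and $-\frac y2\partial_y$ generate the semigroups
\[
\cT_1(\sigma)V=e^{-\alpha\sigma}\big(e^{(1-e^{-\sigma})\Delta_N}V\big)(e^{-\sigma/2}\,\cdot),\qquad\cT_2(\sigma)U=U(e^{-\sigma/2}\,\cdot).
\]
For $t\le1$ we have $\omega(y)\min\{t^{-1/2},y/t\}\le t^{-1+\vartheta/2}$. Also, $(1+e^{-\sigma/2}y)^{-\theta}\le e^{\theta\sigma/2}(1+y)^{-\theta}$ and $\omega(e^{-\sigma/2}y)\le e^{(1-\vartheta)\sigma/2}\omega(y)$. Together with Lemma \ref{bessel}, this gives
\begin{gather*}
\|\cT_1(\sigma)\|_{X_0\to X_0}\le Ce^{-\sigma},\qquad\|\cT_1(\sigma)\|_{X_0\to X_1}\le C(1+\sigma^{-1+\vartheta/2})e^{-\sigma},\\
\|\cT_2(\sigma)\|_{X_2\to X_2}\le e^{-\vartheta\sigma/2}.
\end{gather*}
The limits at $0$ and $\infty$ required in these spaces, and strong continuity, are first checked on $\cC$ and then follow by density. Hence
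\[
\cT_0(\sigma)(V,U):=\Big(\cT_1(\sigma)V,\ \cT_2(\sigma)U+\int_0^\sigma\cT_2(\sigma-\sigma')\big[y^\theta\cT_1(\sigma')V\big]d\sigma'\Big)
\]
is a $C_0$ semigroup on $E$. It satisfies $\|\cT_0(\sigma)\|_{E\to E}\le Ce^{-\vartheta\sigma/2}$, and $\|\cT_0(\sigma)\|_{E\to X}\le C\sigma^{-1+\vartheta/2}$ for $\sigma\le1$.

\emph{Step 2: The perturbed evolution.} Since $\cB:X\to E$ is bounded and the latter singularity is integrable, Picard iteration in
\begin{equation}\label{duh}
\cT(\sigma)=\cT_0(\sigma)+\int_0^\sigma\cT_0(\sigma-\sigma')\,\cB\,\cT(\sigma')\,d\sigma'
\end{equation}
defines a $C_0$ semigroup $\cT$ on $E$ with $\|\cT(\sigma)\|_{E\to X}\le C\sigma^{-1+\vartheta/2}$ for $\sigma\le1$. For $\phi=(V,U)\in\cC$ we have $\cT_1(\sigma)V-V=\int_0^\sigma\cT_1(\sigma')\cL V\,d\sigma'$. Thus $\cT_0(\cdot)\phi$, and hence also $\cT(\cdot)\phi$, is continuous in $X$ up to $\sigma=0$.

Let $\sigma>0$. By \eqref{B} and Lemma \ref{bessel}, $\cT_1(\sigma)\cB$ maps the unit ball of $X$ into a bounded subset of $X_1$ whose elements are uniformly $O(y^{-\theta-2})$. By the Arzel\`a--Ascoli theorem, this operator is compact from $X$ to $X_0$. By the semigroup property it is also compact from $X$ to $X_1$. Strong integrals of compact operators are compact (\cite[Theorem C.7]{EN}), and integrable endpoint singularities are handled by a limit in operator norm. Therefore first $\cT_0(\sigma)\cB:X\to E$, and then $\cT(1)-\cT_0(1):E\to E$, is compact.

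Consequently, outside the closed disc of radius $e^{-\vartheta/2}$ the spectrum of $\cT(1)$ consists of isolated eigenvalues of finite multiplicity. Choose $\gamma\in(0,\frac\vartheta2)$ such that none of them has modulus $e^{-\gamma}$, and let $\cP$ be the real, finite-rank spectral projection belonging to those of larger modulus. On $\cP E$ the semigroup extends to a group, and with some $\delta>0$,
\begin{equation}\label{dich}
\|\cT(\sigma)(I-\cP)\|\le Ce^{-(\gamma+\delta)\sigma},\qquad\|\cT(-\sigma)\cP\|\le Ce^{(\gamma-\delta)\sigma}\qquad\mbox{for }\sigma\ge0 .
\end{equation}

\emph{Step 3: Choice of the initial value.} By density we have $\cP\cC=\cP E$. So there is a linear map $\mathcal J:\cP E\to\cC$ with $\cP\mathcal J=I$. Let $\cC_0$ be its range, and define
\[
\phi^f(0):=-\mathcal J\int_0^\infty\cT(-\sigma')\cP f(\sigma')\,d\sigma',\qquad\phi^f(\sigma):=\cT(\sigma)\phi^f(0)+\int_0^\sigma\cT(\sigma-\sigma')f(\sigma')\,d\sigma' .
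\]
By \eqref{duh}, this is a mild and hence a distributional solution of \eqref{lineq}. Since $\cP\phi^f(\sigma)=-\int_\sigma^\infty\cT(\sigma-\sigma')\cP f(\sigma')d\sigma'$, \eqref{dich} yields $\|\phi^f(\sigma)\|_E\le Ce^{-\gamma\sigma}\|f\|$. The smoothing estimate on $[\sigma-1,\sigma]$ upgrades this to the norm of $X$ for $\sigma\ge1$. For $\sigma\le1$ we use in addition that $\cC_0\subset\cC$ is finite-dimensional. Finally, $|U^f(\cdot,0)|\le C\|f\|$ and $|y^\theta V^f|\le Ce^{-\gamma\sigma}\|f\|$, so that integration along characteristics gives $|U^f|\le C\|f\|$.
\end{proof}

\section{Collapse in the ball. Proof of the main results}\label{sect6}
\subsection{Construction of the solution}\label{sect6.1}
In the variables \eqref{sim}, the domain $[0,\ell]\times[0,T)$ becomes $\Sigma:=\{\sigma\ge0,\ 0\le y\le y_\ell(\sigma)\}$, where $y_\ell:=\ell/\sqrt\tau$. For pairs $\phi=(V,U)$ with $U(0,\cdot)=0$, and for scalar functions $f$ on $\Sigma$, we put
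\[
\nm\phi:=\sup_\Sigma\big\{e^{\gamma\sigma}|\br(\phi)|+|U|\big\},\qquad\|f\|_\Sigma:=\sup_\Sigma e^{\gamma\sigma}(1+y)^\theta|f| .
\]
From now on $T$ is small, and constants in estimates on $\Sigma$ do not depend on $T$. We first control the remainder $\cM(\phi):=\cN(\ophi+\phi)-\cN(\ophi)-\cB\phi$.

\begin{lem}\label{nl}
If $\nm\phi\le1$ and $\nm{\widetilde\phi}\le1$, then
$\|\cM(\phi)-\cM(\widetilde\phi)\|_\Sigma\le C\big(\nm\phi+\nm{\widetilde\phi}\big)\nm{\phi-\widetilde\phi}$.
\end{lem}
\begin{proof}
Let $\nm{\widehat\phi}\le1$ and $r:=|\br(\ophi+\widehat\phi)|$. By \eqref{N} we have $r\le C((1+y)^{-2}+e^{-\gamma\sigma})$. Also by \eqref{N}, the second differential of $(1+y)^\theta\cN$ at $\ophi+\widehat\phi$, in the directions $\phi_i=(V_i,U_i)$, is pointwise bounded by
\[
C\prod_{i=1}^2\big(|\br(\phi_i)|+r|U_i|\big).
\]
Since $|U_i|\le C\min\{1,(1+y)e^{-\gamma\sigma}\}\nm{\phi_i}$, each factor is at most $Ce^{-\gamma\sigma}\nm{\phi_i}$. The claim follows from Taylor's formula.
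\end{proof}

Next we restore the boundary condition. Given $f\in\cF$, let
\[
j(t):=\tau^{-\alpha-1/2}\big(\oV'+V^f_y\big)(y_\ell(\sigma),\sigma)
\]
be the boundary value of $z_s$ corresponding to $\ophi+\phi^f$. For small $T$ the number $j(0)$ does not depend on $f$, because the elements of $\cC_0$ have a common compact support. Fix a smooth $\zeta\ge0$ with $\zeta=0$ on $[0,\frac\ell2]$ and $\zeta=1$ near $\ell$, and define
\begin{gather*}
h(s,t):=\ell|j(0)|+(\ell-s)j(0)+\int_0^t\frac{e^{-(\ell-s)^2/(4(t-t'))}}{\sqrt{\pi(t-t')}}\big(j(0)-j(t')\big)\,dt',\\
z^b:=\zeta h,\qquad p^b:=s^\theta\int_0^tz^b .
\end{gather*}
Then $h_t=h_{ss}$ for $s<\ell$, and $h(\cdot,0)\ge0$ on $[0,\ell]$. For $s<\ell$, the $s$-derivative of the kernel is a probability density in $t-t'\in(0,\infty)$, which concentrates at $0$ as $s\nearrow\ell$. Hence $h_s$ is continuous up to $s=\ell$ and $t=0$, and $z^b_s(\ell,t)=-j(t)$.

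Let $\psi^f$ denote the pair $(z^b,p^b)$ written in the variables \eqref{sim}, and let $e^f:=\tau^{\alpha+1}(\partial_t-\Delta_N)z^b$. Both depend affinely on $f$.

\begin{lem}\label{bd}
With $\delta:=\|f\|+T$ we have
\[
\nm{\psi^f}\le C\delta\qquad\mbox{and}\qquad\|e^f\|_\Sigma+\|\cB\psi^f\|_\Sigma\le C\sqrt T\,\delta .
\]
The same estimates hold for $\psi^f-\psi^{\widetilde f}$ and $e^f-e^{\widetilde f}$, with $\delta:=\|f-\widetilde f\|$.
\end{lem}
\begin{proof}
Note that $e^{-\gamma\sigma}=(\tau/T)^\gamma$, and that $1\le T\tau^{-1}e^{-\gamma\sigma}$. By \eqref{prof} and \eqref{linest},
\[
|j(0)|\le C,\qquad|j(t)|\le C+C\|f\|\tau^{-3/2}e^{-\gamma\sigma}.
\]
Using $\int_0^t(t-t')^{-1/2}(T-t')^{\gamma-3/2}dt'\le C\tau^{\gamma-1}$, we obtain
\[
|h|\le C\delta\tau^{-1}e^{-\gamma\sigma},\qquad|h_s|+|(\partial_t-\Delta_N)z^b|\le C\delta\tau^{-3/2}e^{-\gamma\sigma}.
\]
Since $0<\gamma<\frac12$, integration in time gives $|p^b|\le C\delta$ and $|p^b_s|\le C\delta\tau^{-1/2}e^{-\gamma\sigma}$. On the support of $\zeta$, $1+y$ is comparable to $\tau^{-1/2}$. This yields the bounds for $\psi^f$ and $e^f$, and \eqref{B} gives $\|\cB\psi^f\|_\Sigma\le CT\delta$. In differences, the terms independent of $f$ cancel.
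\end{proof}

We can now pass from a profile to a solution of \eqref{0}.

\begin{lem}\label{main}
Assume \eqref{m} and \eqref{g}. If $A\ne\emptyset$, then for all $R>0$ and $\lambda\ge0$ collapse occurs at level $K$.
\end{lem}
\begin{proof}
\emph{Step 1: A fixed point.} For each $f\in\cF$, the pair $(V,U):=\ophi+\phi^f+\psi^f$ satisfies the second equation in \eqref{VU} and the condition $V_y(y_\ell,\sigma)=0$. It satisfies the first equation in $\Sigma$ if and only if
\begin{equation}\label{fix}
f=\cM(\phi^f+\psi^f)+\cB\psi^f-e^f+\lambda\tau V\qquad\mbox{in }\Sigma .
\end{equation}
Let $\Theta f\in\cF$ be the right-hand side of \eqref{fix}, extended to $y>y_\ell$ as its boundary value times $(y_\ell+1-y)_+$. By Lemmata \ref{lin}, \ref{nl} and \ref{bd}, on the ball $\{\|f\|\le\sqrt T\}$ we have
\[
\|\Theta f\|\le CT,\qquad\|\Theta f-\Theta\widetilde f\|\le C\sqrt T\,\|f-\widetilde f\| .
\]
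For small $T$, $\Theta$ therefore has a fixed point in this ball. For it,
\begin{equation}\label{close}
\nm{(V,U)-\ophi}\le C\sqrt T .
\end{equation}

\emph{Step 2: Regularity and positivity.} The corresponding functions $z$ and $p$ are continuous on $[0,\ell]\times[0,T)$. Their derivatives $z_s$ and $p_s$ are continuous for $s>0$, and for each $T'<T$,
\begin{equation}\label{loc}
|z_s|+s^{1-\vartheta}|p_s|\le C(T,T')\qquad\mbox{for }t\le T' .
\end{equation}
The initial values are smooth for $s>0$ and satisfy the boundary condition. Local $L^p$ theory for \eqref{zp} shows that $z_s$, and hence $p_s$, is H\"older continuous for $s>0$. Schauder theory (\cite{LSU}) then gives $z,p\in C^{2,1}((0,\ell]\times[0,T))$.

The element $\phi^f(0)$ of the finite-dimensional space $\cC_0$ has size $O(\sqrt T)$, while $z^b(\cdot,0)\ge0$ and $p^b(\cdot,0)=0$. Thus for small $T$ we have $z(\cdot,0)>0$ and $p(\cdot,0)\ge0$. With $w:=\Lambda(p)$, the first equation in \eqref{zp} reads
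\[
z_t=s^{1-N}e^{-w}(s^{N-1}e^wz_s)_s+cz ,
\]
where $c$ and $w_t$ are bounded for $t\le T'$. Testing by $s^{N-1}e^w\min\{z,0\}$ produces no boundary term at $s=0$, by \eqref{loc}, and shows that $z\ge0$. Hence $p\ge0$.

So \eqref{uw} defines a locally bounded solution of \eqref{0} on $[0,T)$, which is classical for $x\ne0$. Its flux through the sphere of radius $s$ is a multiple of $s^{N-1}e^wz_s$ and vanishes as $s\searrow0$. By \eqref{loc}, both $|\nabla u|_\D=|u_s|$ and $|\nabla w_0|_\D$ are $O(s^{\vartheta-1})$ for $t\le T'$. Thus Lemma \ref{uni} applies, and letting $\rho\searrow0$ there proves uniqueness. This establishes (ii) in Definition \ref{collapse}.

Near the origin we have $w_0=W(y)$ and $u_0=T^{-1}(F(y)+c_1y^\theta e^{W(y)})$ with a constant $c_1$. By induction from \eqref{ode}, each power of $y\partial_y$, applied to $F$, $Q$ or $K-W$, gives a function which is $O(y^\theta)$ as $y\searrow0$. This proves (i).

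\emph{Step 3: Asymptotics.} We have $\tau u=y^\theta Ve^{\Lambda(U)}$ and $F=y^\theta\oV e^{\Lambda(\oU)}$. So \eqref{close} and \eqref{prof} imply that
\[
|\tau u-F|\le Cy^\theta|V-\oV|+C(1+y)^{-2}|U-\oU|\le Ce^{-\gamma\sigma},
\]
which is the convergence claimed in (iii).

For the pointwise bound, we note that by \eqref{close}, for $y\ge1$ the function $V$ satisfies
\[
\mathcal KV:=V_\sigma-\cL V-b_1V_y-b_0V=0,\qquad|b_1|\le C,\qquad|b_0|\le C(y^{-2}+e^{-\gamma\sigma}).
\]
Consider
\[
\varphi:=2y^{-2\alpha}-y^{-2\alpha-1/2}+5\alpha\,y\,y_\ell^{-2\alpha-1}.
\]
On $[1,y_\ell]$ this function is comparable to $y^{-2\alpha}$, and $\varphi_y>0$ at $y=y_\ell$. Moreover,
\[
\Big(\partial_\sigma+\frac y2\partial_y+\alpha\Big)\varphi=\frac14y^{-2\alpha-1/2},\qquad|\Delta_N\varphi|+|\varphi_y|+y^{-2}\varphi\le Cy^{-2\alpha-1}.
\]
Hence there are $y_\star\ge1$ and $c_2>0$, independent of $T$, such that $\mathcal K\varphi\ge-c_2e^{-\gamma\sigma}\varphi$ for $y\ge y_\star$. We may assume that $y_\ell(0)>y_\star$. Then $c_3\exp(c_2\int_0^\sigma e^{-\gamma\sigma'}d\sigma')\,\varphi$ is a supersolution on $\{y_\star\le y\le y_\ell\}$, and for large $c_3$ it dominates $V$ at $y=y_\star$ and at $\sigma=0$. By comparison, $V\le C(1+y)^{-\theta-2}$ in $\Sigma$. This means that $u\le C(\tau+s^2)^{-1}$, and completes the proof of (iii).
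\end{proof}

\subsection{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
By Lemma \ref{main}, each statement on collapse reduces to showing that $A\ne\emptyset$.

\begin{proof}[Proof of Theorem \ref{T1}]
For $\kappa=\frac{n+1}{n-1}$ we have $m=2-\beta$. Thus $\theta=2$, while $\nu\to\infty$ as $\beta\nearrow2$. Part (a) therefore follows from Lemma \ref{large}. Part (b) follows from Lemma \ref{damp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $\nu>6$. Take $G_0$ from Lemma \ref{fold} with $b=0$, and let $c:=g(K)/G_0$. The triple $(cF,cQ,W-K)$ solves \eqref{ode}--\eqref{ic} with $a$, $K$, $\mu$ and $g$ replaced by $ca$, $0$, $\mu/c$ and $g(K+\cdot)/c$. As $K\to\infty$, we have $\mu/c\to0$, and $g(K+\cdot)/c\to G_0$ locally uniformly, because $g(K)\to\infty$ and $g'$ is bounded. By Lemma \ref{fold} and \eqref{open}, $A\ne\emptyset$ for all large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
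Let $\Psi(v):=\int_v^\infty\psi$. Then $v\psi(v)/\Psi(v)\to b$ as $v\to\infty$. Take $G_0$ from Lemma \ref{fold} and put $K:=\chi\Psi(0)-G_0/b$. For large $\chi$ this number is positive, and \eqref{g} holds. If $w=K+\xi$ with $\xi\le0$, then \eqref{sat} gives $\chi\Psi(v)=G_0/b-\xi$. Hence $v\to\infty$ as $\chi\to\infty$, and
\[
g(K+\xi)=\Big(\frac{G_0}b-\xi\Big)\frac{v\psi(v)}{\Psi(v)}\to G_0-b\xi
\]
locally uniformly in $\xi\le0$. By Lemma \ref{fold} and \eqref{open}, applied to $(F,Q,W-K)$, we have $A\ne\emptyset$ whenever $\chi$ is large and $\mu$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By (iii) and continuity, $u\ge M+1$ on some set of positive measure in $\Omega_{\rho_0}\times(0,T')$, where $\rho_0>0$ and $T'<T$. As seen in the proof of Lemma \ref{main}, Lemma \ref{uni} applies to $u$. For small $\rho$, its conclusion excludes any solution in $\Omega_\rho\times[0,T)$ with $\widetilde u\le M$.
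\end{proof}

\section{Appendix}
We finally derive the estimates for the Bessel heat semigroup used in Section \ref{sect5}. Here $N>2$ need not be an integer. Expanding the transition density of the $N$-dimensional Bessel process (\cite[Chapter XI]{RY}) into a series gives
\begin{equation}\label{mix}
(e^{t\Delta_N}f)(y)=\sum_{i=0}^\infty\pi_i\Big(\frac{y^2}{4t}\Big)\int_0^\infty f\big(2\sqrt{t\xi}\big)\frac{\xi^{N/2+i-1}e^{-\xi}}{\Gamma(N/2+i)}\,d\xi,\qquad\pi_i(c):=\frac{c^ie^{-c}}{i!}.
\end{equation}
This is a Feller semigroup on $[0,\infty)$. Its generator acts as $\Delta_N$ on smooth even functions which vanish at infinity together with their first two derivatives.

\begin{lem}\label{bessel}
For each $q>0$ there is $C>0$ such that if $|f|\le(1+y)^{-q}$ and $t\in(0,1]$, then
\[
|e^{t\Delta_N}f|\le C(1+y)^{-q},\qquad|\partial_ye^{t\Delta_N}f|\le C\min\Big\{\frac1{\sqrt t},\frac yt\Big\}(1+y)^{-q}.
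\]
\end{lem}
\begin{proof}
The function $\varphi:=(1+y^2)^{-q/2}$ satisfies $|\Delta_N\varphi|\le c_1\varphi$. Hence $e^{t\Delta_N}\varphi\le e^{c_1t}\varphi$, which gives the first estimate. We now differentiate \eqref{mix} in two ways. From $\pi_i'=\pi_{i-1}-\pi_i$, where $\pi_{-1}:=0$, we obtain
\[
\partial_ye^{t\Delta_N}f=\frac y{2t}\big(e^{t\Delta_{N+2}}f-e^{t\Delta_N}f\big).
\]
From $\pi_i'(c)=(\frac ic-1)\pi_i(c)$, the identity $\sum_i(\frac ic-1)^2\pi_i(c)=\frac1c$ and the Cauchy--Schwarz inequality, we obtain
\[
|\partial_ye^{t\Delta_N}f|\le\frac1{\sqrt t}\big(e^{t\Delta_N}f^2\big)^{1/2}.
\]
Applying the first estimate to both right-hand sides completes the proof.
\end{proof}

\end{document}
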